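\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sN}{\mathsf N}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\su}{\mathsf u}
\newcommand{\tY}{\widetilde Y}
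\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}

\title{Mirror symmetry for a gCICY threefold:\\ a proof by lattice points and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanazawa recently found a mirror family for the generalized complete intersection Calabi--Yau threefold with degrees $(3,2)$ and $(-1,3)$ in $\PP^1\times\PP^4$.
We give a shorter proof of his main theorem, in which every calculation can be done by hand.
We treat the mirror as a fiber of a rational map $(\PP^1)^5\dashrightarrow(\CC^*)^2$.
A list of 56 lattice points then gives a crepant compactification with $h^{1,1}=46$, and the logarithmic tangent sequence gives $h^{2,1}=2$.
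A single local monodromy shows that the Mordell--Weil group is $\ZZ/4\ZZ$ on a Zariski-open set of parameters.
The Picard--Fuchs system is governed by two elementary polynomial identities, and its Yukawa functions are residues formed from the principal symbols of its two operators.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A line bundle with no sections on a product of projective spaces may have sections on a hypersurface.
Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL} used this observation to define generalized complete intersection Calabi--Yau manifolds (gCICYs), whose configuration matrices can have negative entries.
One of their examples, worked out further by Garbagnati and van Geemen \cite{GG}, is the threefold
\begin{equation}\label{eq:Xplus}
X_+=\left[\begin{array}{c|cc}\PP^1&3&-1\\ \PP^4&2&3\end{array}\right],
\end{equation}
whose Hodge numbers they found to be $(h^{1,1},h^{2,1})=(2,46)$.

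Kanazawa \cite{Kan} asked whether $X_+$ has a mirror, and constructed one.
He flopped $X_+$ to a nef complete intersection $X_-$ in a toric variety.
For the other configurations treated in \cite{KanII}, the same step leads to Batyrev--Borisov duality \cite{BB}, but here the toric variety is not Gorenstein.
(Extensions of that duality to non-Gorenstein varieties are proposed in \cite{Mav,ACG}; we shall not need them.)
From the Hori--Vafa equations \cite{HV} he obtained the family of hypersurfaces
\begin{equation}\label{eq:laurent}
G:=1-z_2ab-z_1W=0,\qquad W=\frac{(1+a)^2(1+b)^2(1+c)^2(1+d)^2}{a^2b^2cd},
\end{equation}
in $(\CC^*)^4$, called the \emph{Laurent model}, and he proved the following theorem.
Our purpose is to prove it more simply.

\begin{theorem}[Kanazawa {\cite[Theorem~1.1]{Kan}}]\label{thm:main}
Let $X_+$ be a general member of \eqref{eq:Xplus}.
\begin{enumerate}
\item Flopping 16 disjoint $(-1,-1)$-curves on $X_+$ gives a Calabi--Yau threefold $X_-$ with a genus-one fibration $X_-\to\PP^2$ of index exactly 4.
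The Picard groups have integral bases $(H_\pm,F_\pm)$ with $H_-=H_+$, $F_-=2H_+-F_+$ and
\begin{gather*}
H_+^3=7,\quad H_+^2F_+=6,\quad F_+^2=0,\\
H_-^3=7,\quad H_-^2F_-=8,\quad H_-F_-^2=4,\quad F_-^3=0 .
\end{gather*}
(Propositions~\ref{prop:flop} and~\ref{prop:cubic}.)
\item For $(z_1,z_2)$ in a dense Zariski-open subset of $(\CC^*)^2$, the Laurent model has a smooth projective crepant compactification $Y$ with
\[
(h^{1,1}(Y),h^{2,1}(Y))=(46,2),\qquad e(Y)=88,
\]
and its elliptic presentation over $\CC(a,b)$ has Mordell--Weil group $\ZZ/4\ZZ$.
(Propositions~\ref{prop:MW}, \ref{prop:crepant} and~\ref{prop:h21}.)
\item The operators \eqref{eq:L2}--\eqref{eq:L3} annihilate the fundamental period.
They define a system of generic rank 6 with two maximally unipotent boundary points.
The indicial algebras there are $\cR_-\otimes\CC$ and $\cR_+\otimes\CC$, where
\begin{align*}
\cR_-&=\QQ[H_-,F_-]/(4H_-^2-8H_-F_-+9F_-^2,\ F_-^3)\simeq H^{\mathrm{even}}(X_-,\QQ),\\
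\cR_+&=\QQ[H_+,F_+]/(F_+^2,\ H_+^2(6H_+-7F_+))\simeq H^{\mathrm{even}}(X_+,\QQ).
\end{align*}
(Propositions~\ref{prop:cubic}, \ref{prop:PF} and~\ref{prop:charts}.)
\item The system carries a nondegenerate rational horizontal alternating form with the Yukawa functions \eqref{eq:Yukawas}.
The mirror map and the formal prepotential predict the genus-zero numbers $176$ and $100$ in the first two vertical degrees.
The fibers of $X_-\to\PP^2$ contain in total exactly $176$ lines and $100$ conics.
(Propositions~\ref{prop:yukawa}, \ref{prop:predictions} and~\ref{prop:counts}.)
\end{enumerate}
\end{theorem}

Part (2) is slightly stronger than in \cite{Kan}, where the Mordell--Weil group is found for very general parameters.

Most of the original proof is devoted to part (2).
It passes through a double cover and a Weierstrass model, blows up the base 8 times and the threefold 24 times, and examines 13 collisions among 12 discriminant curves.
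We use none of these steps.
The parameters $z_1,z_2$ are monomials in the functions $t_j$ and $1-t_j$ on $(\PP^1)^5$, so one toroidal modification compactifies all general members at once.
The compactification has 56 boundary divisors, of which exactly two are not crepant, and Mori's theorem contracts these two.
Both Hodge numbers then follow from short exact sequences.
The triangulation and the count of divisors are modeled on Batyrev's \cite{Bat}, and the compactification is in the spirit of \cite{Tev}.
For the Mordell--Weil group we keep Kanazawa's reduction to maps between two pencils of curves.
In place of his specialization to $\mathbb F_7$ we compare singular fibers, as one does for Schoen's fiber products \cite{Schoen}.

For parts (3) and (4), the original proof reduces the system by $9\times9$ matrices of rational functions and verifies a $6\times6$ pairing matrix by substitution.
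We use the same cohomology-valued series, of the type introduced in \cite{HKTY,Giv,Sti}, but need no connection matrices.
Nakayama's lemma gives the rank.
The Poincar\'e pairing of $X_-$ gives the horizontal form, and the residue theorem evaluates it.
This last step adapts Givental's polynomiality argument \cite{Giv}, and its outcome is a residue formula of the kind studied in \cite{MP,BM,Karu}; see also \cite{BH} for pairings of Gamma series.

On the A-side we mostly follow Kanazawa.
The model $X_-$ and the two Chern class computations are from \cite{Kan}, and the Lefschetz argument for the Picard group is from \cite{KanII}.
We include proofs, so no result of either paper is assumed.

\paragraph{Convention.}
The ground field is $\CC$.
A Calabi--Yau threefold is smooth, connected and projective, with $K\sim0$ and $H^1(\OO)=0$; by Serre duality $H^2(\OO)=0$ as well.
We use the fact that a smooth projective variety with finitely generated Picard group has $H^1(\OO)=0$.
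``General'' always refers to a dense Zariski-open set.

\section{The gCICY and its flop}\label{sec:A}

\subsection{Factoring a binary cubic}

Let $P(u,v;x)=\sum_{i=0}^3f_i(x)u^{3-i}v^i$, where $f_0,\dots,f_3$ are general quadrics on $\PP^4$.
They meet in a reduced set $Z$ of 16 points.
By definition, $X_+$ is the zero locus of a general section of $\OO(-1,3)$ on the smooth fourfold $M_+=\{P=0\}\subset\PP^1\times\PP^4$.

At a point of $M_+$ the binary cubic has the root $[u:v]$, so it factors:
\begin{equation}\label{eq:factor}
P(U,V;x)=(uV-vU)(y_1U^2+y_2UV+y_3V^2),\qquad y_j\in H^0(M_+,\OO(-1,2)).
\end{equation}
The 15 products $x_iy_j$ are linearly independent.
Indeed, over $[u:v]=[1:0]$ they restrict to the $x_if_j$ on $\{f_0=0\}$, and a regular sequence of quadrics has no linear syzygy.
Since $\OO(-1,3)$ is acyclic on $\PP^1\times\PP^4$, we have $h^0(M_+,\OO(-1,3))=h^1(\PP^1\times\PP^4,\OO(-4,1))=15$.
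Hence
\[
X_+=\{\ell\cdot y=0\}\subset M_+
\]
for a general triple $\ell=(\ell_1,\ell_2,\ell_3)$ of linear forms on $\PP^4$.

The second model records the quadratic factor in \eqref{eq:factor} instead of the linear one.
On the plane $\PP^2$ of binary quadrics $[y]$, multiplication by $y$ defines an exact sequence of vector bundles
\[
0\longrightarrow\OO(-1)^{\oplus2}\longrightarrow\OO^{\oplus4}\longrightarrow\cQ\longrightarrow0 .
\]
Let $M_-\subset\PP^2\times\PP^4$ be the locus where $y$ divides $P$.
It is the zero scheme of the section of $\cQ\boxtimes\OO(2)$ induced by $P$.
As $P$ varies these sections generate the bundle, so $M_-$ is smooth of pure dimension 4 by Bertini's theorem.
Put
\[
X_-=\{\ell\cdot y=0\}\subset M_- .
\]
Let $H=H_\pm$, $F_+$ and $F_-$ be the pullbacks of the hyperplane classes of $\PP^4$, $\PP^1$ and $\PP^2$.

\begin{proposition}\label{prop:flop}
Both $X_+$ and $X_-$ are Calabi--Yau threefolds, and they differ by the flop of 16 disjoint $(-1,-1)$-curves.
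Moreover $\Pic(X_\pm)=\ZZ H\oplus\ZZ F_\pm$ and $F_-=2H-F_+$.
\end{proposition}

\begin{proof}
Over $\PP^4\setminus Z$ each factor in \eqref{eq:factor} determines the other.
Thus $M_+\simeq M_-$ and $X_+\simeq X_-$ over this set, with $F_-=2H-F_+$.
The parts of $M_\pm$ over $Z$ have codimension at least 2.
So $M_-$ is irreducible, and the Lefschetz theorem for $M_+$ gives $\Pic(M_-)=\Pic(M_+)=\ZZ H\oplus\ZZ F_+$.
Now $X_-$ is a general hyperplane section of $M_-$ in the Segre embedding.
It is therefore smooth and connected, with $\Pic(X_-)=\Pic(M_-)$.
Its class $H+F_-=3H-F_+$ is anticanonical, so $X_-$ is Calabi--Yau.

It remains to work near a point of $Z$.
There the $f_i$ are local coordinates on $\PP^4$, and we may assume $\ell_3\ne0$.
View a $2\times3$ matrix $m$ as an element of $\{\text{linear forms}\}\otimes\{\text{quadratic forms}\}$.
For small $m$, let $x(m)$ be the point at which $P$ is the image of $m$ under multiplication.
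Locally $M_+$ consists of the matrices $m$ together with a line $[u:v]$ containing their columns, and $M_-$ of the matrices $m$ together with a line $[y]$ containing their rows.

On both $X_+$ and $X_-$ we have $m\,\ell(x(m))=0$.
By the implicit function theorem, the block $m'$ of the first two columns gives coordinates on the solutions of these two equations, and the third column is a linear combination of the first two.
Hence, locally,
\[
X_+=\{(m',[u:v])\mid\text{columns of }m'\text{ in }[u:v]\},\qquad
X_-=\{(m',[y_1:y_2])\mid\text{rows of }m'\text{ in }[y_1:y_2]\}.
\]
These are the two small resolutions of the node $\det m'=0$, related by the Atiyah flop.
In particular $X_+$ is smooth.
It has the same Picard group and canonical class as $X_-$.
\end{proof}

\subsection{Intersection numbers and the genus-one fibration}

\begin{proposition}\label{prop:cubic}
The intersection numbers and the rings $H^{\mathrm{even}}(X_\pm,\QQ)$ are those in Theorem~\ref{thm:main}.
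The projection $X_-\to\PP^2$ is a genus-one fibration of index 4.
\end{proposition}

\begin{proof}
Since $c(\cQ)=1+2F_-+3F_-^2$, the fundamental classes in the ambient products are
\begin{equation}\label{eq:classes}
\begin{aligned}
[X_+]&=(2H+3F_+)(3H-F_+)=6H^2+7HF_+,\\
[X_-]&=(4H^2+4HF_-+3F_-^2)(H+F_-)=4H^3+8H^2F_-+7HF_-^2 .
\end{aligned}
\end{equation}
This gives the intersection numbers.
By Poincar\'e duality they imply the relations of $\cR_\pm$, and by hard Lefschetz the resulting map $\cR_\pm\to H^{\mathrm{even}}(X_\pm,\QQ)$ is onto.
Both sides have dimension 6.

The general fiber of $X_-\to\PP^2$ is a smooth intersection of two quadrics in the hyperplane $\{\ell\cdot y=0\}\simeq\PP^3$, so it has genus one.
A divisor $mH+nF_-$ has degree $4m$ on it.
Every divisor on the generic fiber extends to $X_-$, so the index is 4.
\end{proof}

\section{The Laurent family and its toroidal compactification}\label{sec:B}

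\subsection{The Laurent model as a fiber}

Let $T=(\CC^*)^2$, and let $z=(z_1,z_2)\in T$ be general.
The Laurent model carries the 3-form
\[
\Omega=\Res_{G=0}\frac1G\,\frac{\dd a}a\wedge\frac{\dd b}b\wedge\frac{\dd c}c\wedge\frac{\dd d}d .
\]
We seek a Calabi--Yau threefold that contains $\{G=0\}$ as an open subset and on which $\Omega$ has no zero or pole.

We use five of the Hori--Vafa variables:
\[
t_1=\frac a{1+a},\quad t_2=\frac b{1+b},\quad t_3=\frac c{1+c},\quad t_4=\frac d{1+d},\quad t_5=1-z_2ab .
\]
Put $\cP=(\PP^1)^5$ and $\cP^\circ=(\PP^1\setminus\{0,1,\infty\})^5$.
The open part $Y^\circ=\{G=0,\ W\neq0\}$ of the Laurent model is a fiber of the map $\cP^\circ\to T$ given by
\begin{equation}\label{eq:map}
z_1=t_1^2\,t_2^2\,t_3(1-t_3)\,t_4(1-t_4)\,t_5,\qquad
z_2=\frac{1-t_1}{t_1}\,\frac{1-t_2}{t_2}\,(1-t_5).
\end{equation}
In particular $Y^\circ$ is smooth.
On the total space of the family, $z_1\partial G/\partial z_1=-t_5$ and $\dd\log z_2\equiv\dd\log(1-t_5)$ modulo $\dd a,\dd b$.
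Therefore
\begin{equation}\label{eq:omega}
\Omega\wedge\frac{\dd z_1}{z_1}\wedge\frac{\dd z_2}{z_2}=\pm\omega,\qquad
\omega=\bigwedge_{j=1}^5\frac{\dd t_j}{t_j(1-t_j)} .
\end{equation}

\subsection{The elliptic presentation and its sections}

Consider the pencil of curves of bidegree $(2,2)$
\[
\cE_\lambda:\quad t_3(1-t_3)\,t_4(1-t_4)=\lambda\qquad\text{in }\PP^1\times\PP^1 .
\]
For $\lambda\in\CC^*$ the curve is smooth unless $\lambda=1/16$.
In that case its only singularity is a node at $(\frac12,\frac12)$, so it is still irreducible.
The complement $\cE_\lambda^\circ$ of the four points
\[
P_0=(0,\infty),\quad P_1=(\infty,0),\quad P_2=(1,\infty),\quad P_3=(\infty,1)
\]
is the part where $t_3,t_4\ne0,1,\infty$.
The functions $t_3,\ t_4,\ 1-t_3,\ 1-t_4$ have divisors
\begin{equation}\label{eq:divisors}
2P_i-P_{i-1}-P_{i+1}\qquad(i\in\ZZ/4\ZZ).
\end{equation}
Thus, with $P_0$ as origin, the $P_i$ form a cyclic group of order 4.

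The projection of $Y^\circ$ to $B^\circ=\{(a,b)\in\CC^2\mid ab(1+a)(1+b)(1-z_2ab)\ne0\}$ is the pullback of the family $\cE^\circ_\lambda$ by the function $\lambda:B^\circ\to\CC^*$ defined by
\begin{equation}\label{eq:level}
\lambda\,a^2b^2(1-z_2ab)=z_1(1+a)^2(1+b)^2 .
\end{equation}
The \emph{elliptic presentation} is the resulting elliptic curve $\cE$ over $\KK=\CC(a,b)$.
This is the curve put into Weierstrass form in \cite{Kan}.

\begin{proposition}\label{prop:MW}
For general $z$ we have $\cE(\KK)=\{P_0,P_1,P_2,P_3\}\simeq\ZZ/4\ZZ$.
\end{proposition}

\begin{proof}
Over $k=\CC(\lambda)$, the coordinate ring of $\cE^\circ$ is a localization of $\CC[t_3,t_4]$, hence factorial.
So the $P_i$ generate the Picard group of $\cE$ over $k$, and $\cE(k)=\{P_0,\dots,P_3\}$.

Equation \eqref{eq:level} defines a curve over $k$ with function field $\KK$.
It has the smooth $k$-point $(-1,-1/z_2)$, so it is geometrically integral.
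Let $C$ be its smooth projective model.
A point of $\cE(\KK)\setminus\cE(k)$ would be a nonconstant morphism $C\to\cE$ over $k$.
It would give an injection of local systems
\[
H^1(\cE_\lambda,\QQ)\hookrightarrow H^1(C_\lambda,\QQ)
\]
outside finitely many values of $\lambda$.
By the Picard--Lefschetz formula, the left side has nontrivial monodromy around $\lambda=1/16$.

On the other hand, the $C_\lambda$ are fibers of the rational map $(a,b,z_2)\mapsto(\lambda/z_1,z_2)$, which does not involve $z_1$.
Fix a smooth projective model of this map.
It is a smooth family of curves over a dense open set, and for general $z$ this set contains $(1/(16z_1),z_2)$.
Then the right side has trivial monodromy around $\lambda=1/16$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:open}
The variety $Y^\circ$ is irreducible, $\Pic(Y^\circ)=0$, and $\OO(Y^\circ)^*/\CC^*$ has rank 8.
\end{corollary}

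\begin{proof}
The map $Y^\circ\to B^\circ$ is flat and surjective with integral fibers.
So $Y^\circ$ is irreducible, and each prime divisor that does not dominate $B^\circ$ is pulled back from $B^\circ\subset\CC^2$, hence principal.
The generic fiber has trivial Picard group by Proposition~\ref{prop:MW}.
Thus $\Pic(Y^\circ)=0$.

On $\cE$, the divisor of a unit of $Y^\circ$ has degree zero and is supported on the $P_i$.
By \eqref{eq:divisors} these divisors form a group of rank 3.
The units with zero divisor come from $B^\circ$, and modulo constants they form a group of rank 5.
\end{proof}

\subsection{The 56 boundary divisors}

\paragraph{Weights and heights.}
Let $\Sigma$ be the cone complex of the normal crossing divisor $\cP\setminus\cP^\circ$.
It has a ray $[p]_j$ for each divisor $\{t_j=p\}$, $p\in\{0,1,\infty\}$.
Its points are the sums $v=\sum_{j=1}^5k_j[p_j]_j$ with $k_j\ge0$; note that each factor contributes at most one ray.
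The \emph{weight} of a ray is the pair of orders of $z_1,z_2$ along its divisor.
With $\sx=(1,0)$, $\sy=(0,1)$ and $\su=(2,-1)$, formula \eqref{eq:map} gives
\[
\begin{array}{c|ccc}
\wt&[0]_j&[1]_j&[\infty]_j\\ \hline
j=1,2&\su&\sy&-2\sx\\
j=3,4&\sx&\sx&-2\sx\\
j=5&\sx&\sy&-\sx-\sy
\end{array}
\]
Extend $\wt$ linearly over each cone.
Let $\Sigma_0$ be the complex of the cones $\sigma\cap\wt^{-1}(0)$, $\sigma\in\Sigma$.
Define the \emph{height} by $h(v)=\sum_{p_j=\infty}k_j$.
The form $\dd t/(t(1-t))$ has simple poles at $0,1$ and order zero at $\infty$.
Hence $\omega$ has order $h(v)-1$ along the toroidal divisor of a primitive lattice point $v$.

\begin{lemma}\label{lem:points}
The complex $\Sigma_0$ has exactly 54 lattice points of height one.
Each of its rays is generated by one of them or by one of the two points of height two
\[
\beta_1=[0]_1+3[1]_2+2[\infty]_5,\qquad \beta_2=3[1]_1+[0]_2+2[\infty]_5 .
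\]
\end{lemma}

\begin{proof}
The two coordinates of a weight add up to $1$ for a finite ray and to $-2$ for an infinite ray.
So a lattice point of weight zero and height one is a ray $[\infty]_j$ plus two finite rays, possibly equal.
There are three types:
\[
\begin{array}{c|c|ccc|c}
\text{type}&\text{weights}&j=1,2&j=3,4&j=5&\text{total}\\ \hline
\mathrm I&-2\sx,\ \sx,\ \sx&13\text{ each}&5\text{ each}&0&36\\
\mathrm{II}&-2\sx,\ \su,\ \sy&1\text{ each}&4\text{ each}&0&10\\
\mathrm{III}&-\sx-\sy,\ \sx,\ \sy&0&0&8&8
\end{array}
\]
For instance, for $j=1$ there are five available rays of weight $\sx$.
They form 15 unordered pairs with repetition, and we must discard the two pairs of distinct rays from one factor.

A ray of $\Sigma_0$ is a minimal positive relation among weights.
It involves either two opposite weights or three that positively span the plane.
The only opposite pair is $\sx,-2\sx$, which gives type I.
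A positively spanning triple contains $\sy$, one of $\sx,\su$, and one of $-2\sx,-\sx-\sy$.
This gives types II and III and the relation $\su+3\sy+2(-\sx-\sy)=0$.
\end{proof}

\paragraph{The subdivision.}
Cut every cone of $\Sigma$ by the two hyperplanes on which a coordinate of $\wt$ vanishes.
This makes $\Sigma_0$ a subcomplex.
Then perform star subdivisions at all 54 points, starting with those of type III.

\begin{lemma}\label{lem:unimodular}
After this subdivision, every cone of dimension at most 3 in $\Sigma_0$ is unimodular.
\end{lemma}

\begin{proof}
After a star subdivision at $v$, every cone containing $v$ is a pyramid with apex $v$, and later star subdivisions preserve this property.
So a cone in $\Sigma_0$ containing neither $\beta_i$ is simplicial.
It is the cone over a lattice simplex at height one whose only lattice points are its vertices.
Such a point, segment or triangle is unimodular.

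By symmetry it remains to treat the cones containing $\beta_1$.
They lie in cones of $\Sigma$ with $(p_1,p_2,p_5)=(0,1,\infty)$.
There the condition $\wt=0$ reads
\[
k_5=2k_1+\epsilon_3k_3+\epsilon_4k_4,\qquad k_2=k_1+k_5,
\]
where $\epsilon_j=-2$ if $p_j=\infty$ and $\epsilon_j=1$ otherwise.
Thus $(k_1,k_3,k_4)$ are lattice coordinates, and $\beta_1=(1,0,0)$.
Up to exchanging the factors 3 and 4, the original cone of $\Sigma_0$ has the following generators, in cyclic order:
\[
\begin{array}{c|l}
(\epsilon_3,\epsilon_4)&\text{generators}\\ \hline
(1,1)&\beta_1,\ (0,1,0),\ (0,0,1)\\
(-2,-2)&\beta_1,\ (1,1,0),\ (1,0,1)\\
(1,-2)&\beta_1,\ (0,1,0),\ (0,2,1),\ (1,0,1)
\end{array}
\]
In the last row the only point of type III is $(0,1,0)$.
Subdividing there leaves $\beta_1$ in the cone $\langle\beta_1,(0,1,0),(1,0,1)\rangle$.
In each case we reach a unimodular cone whose generators have heights $2,1,1$.
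It contains no further lattice point of height one, so it is not subdivided again.
\end{proof}

\paragraph{The compactified fiber.}
We use the dictionary of toroidal embeddings \cite[Chapter~II]{KKMS}.
The subdivision defines a birational morphism $\tP\to\cP$ which is an isomorphism over $\cP^\circ$.
It is locally the corresponding toric morphism in the coordinates $s_j=t_j,\ 1-t_j$ or $1/t_j$.
Cones of dimension $r$ correspond to strata of codimension $r$.
Along the stratum of a unimodular cone, $\tP$ is smooth with simple normal crossing boundary.

Our first cut gives the normalized graph of $z:\cP\dashrightarrow\PP^1\times\PP^1$, and star subdivisions are projective.
So $\tP$ is projective, $z$ is a morphism on it, and $z^{-1}(T)$ is the union of the strata of the cones in $\Sigma_0$.
Let $\tY\subset\tP$ be the fiber over our general point $z$.

\begin{proposition}\label{prop:boundary}
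The fiber $\tY$ is a smooth projective threefold.
Its boundary $S=\tY\setminus Y^\circ$ is a simple normal crossing divisor with 56 components $S_v$, one for each point in Lemma~\ref{lem:points}, and all of them are rational.
The components $E_i=S_{\beta_i}$ are disjoint, the morphisms $(t_3,t_4):E_i\to\PP^1\times\PP^1$ are birational, and
\begin{equation}\label{eq:canonical}
\operatorname{div}(\Omega)=E_1+E_2 .
\end{equation}
\end{proposition}

\begin{proof}
A general fiber misses the strata of dimension at most 1.
By generic smoothness, the restriction of $z$ to every other stratum is a submersion at the points of $\tY$.
Lemma~\ref{lem:unimodular} now shows that $\tY$ is smooth and transverse to the boundary.
In particular $Y^\circ$ is dense in it.
Let $S_v$ be its intersection with the divisor of $v$.
Formula \eqref{eq:canonical} follows from \eqref{eq:omega} and the heights.
The $E_i$ are disjoint because $t_1=0$ on $E_1$ and $t_1=1$ on $E_2$.

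We must show that $S_v$ is irreducible and rational.
Choose an index $i$ with $k_i=1$: the index of the infinite ray if $h(v)=1$, and that of weight $\su$ if $h(v)=2$.
The stratum of $v$ has four coordinates.
They are $\bar s_j=s_j/s_i^{k_j}$ for the $j\ne i$ with $k_j>0$, and the \emph{free} variables $t_j$ with $k_j=0$.
On the stratum, $z$ is obtained from \eqref{eq:map}, up to signs, by dropping the $i$th factor and replacing each other non-free factor by $\bar s_j$ raised to its weight.
It suffices to solve the two equations $z=\mathrm{const}$ rationally for two of the coordinates.
We label the $\bar s_j$ by their weights.
\begin{itemize}
\item Type I. One of $t_1,t_2$ is free. Solve the equation for $z_2$ for it, and then the equation for $z_1$ for one $\bar s_\sx$.
\item Type II. One of $t_3,t_4$ is free, say $t_4$. Take $s=(1-t_4)\bar s_\su$ as a coordinate in place of $\bar s_\su$. Then $\bar s_\su^2\,t_4(1-t_4)=s^2d$. Solve the equation for $z_1$ for $d$, and then that for $z_2$ for $\bar s_\sy$.
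\item Type III. Solve the two equations for $\bar s_\sx$ and $\bar s_\sy$.
\item $v=\beta_1,\beta_2$. Solve the equation for $z_1$ for $\bar s_5$, and then that for $z_2$ for $\bar s_\sy$. The remaining coordinates are $t_3,t_4$.\qedhere
\end{itemize}
\end{proof}

\subsection{The crepant model and its Hodge numbers}

We use the following form of Mori's theorem \cite{Mori}, \cite[Theorem~1.32]{KM}.
A smooth projective threefold whose canonical class is not nef has a contraction of a $K$-negative extremal ray.
The contracted curves are those whose classes lie on that ray.
If the contraction is birational, it either maps a prime divisor to a point or is the blowup of a smooth curve in a smooth projective threefold.

Let $\Theta_j$ be a general fiber of $t_j:\tY\to\PP^1$.

\begin{proposition}\label{prop:crepant}
Each $E_i$ is isomorphic to $\PP^1\times\PP^1$ by $(t_3,t_4)$.
The $E_i$ can be blown down to smooth rational curves in a Calabi--Yau threefold $Y$.
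This threefold is a crepant compactification of the Laurent model, and $h^{1,1}(Y)=46$.
\end{proposition}

\begin{proof}
By \eqref{eq:canonical} and adjunction, $K_{E_i}=2K_{\tY}|_{E_i}$.
As $E_i$ is rational, $K_{\tY}$ is not nef.
All $K$-negative curves lie in $E_1\cup E_2$, so an extremal contraction is birational and contracts one of the $E_i$.
The general fibers of $t_3$ and $t_4$ on $E_i$ are not numerically proportional, as one sees by intersecting them with $\Theta_3$ and $\Theta_4$.
So $E_i$ is not mapped to a point, and the contraction is the blowup of a smooth curve.
A neighborhood of the other divisor is unchanged, and the same argument contracts it.
We obtain a smooth projective threefold $Y$ with $\operatorname{div}(\Omega)=0$.
Each $E_i$ is a $\PP^1$-bundle with a birational morphism to $\PP^1\times\PP^1$, and such a morphism is an isomorphism.

By Corollary~\ref{cor:open} there is an exact sequence
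\[
0\longrightarrow\OO(Y^\circ)^*/\CC^*\longrightarrow\bigoplus_v\ZZ S_v\longrightarrow\Pic(\tY)\longrightarrow0 .
\]
So $\Pic(Y)$ is finitely generated of rank $56-8-2=46$.
Hence $Y$ is Calabi--Yau with $h^{1,1}=46$.

Finally, consider the chart of $\cP$ belonging to $\sigma=\langle[\infty]_1,\dots,[\infty]_4,[0]_5\rangle$, on which $a,b,c,d\in\CC^*$.
Over this chart and over $T$, the graph of $z$ is given by $t_5=z_1W=1-z_2ab$.
This is the smooth total space of the Laurent family.
The cone $\sigma\cap\wt^{-1}(0)$ is unimodular with generators $[\infty]_j+2[0]_5$, so the star subdivisions do not change it.
Thus $\{G=0\}$ is open in $\tY$.
It misses the $E_i$, on which $t_5=\infty$, so it is open in $Y$.
\end{proof}

\begin{proposition}\label{prop:h21}
We have $h^{2,1}(Y)=2$, and hence $e(Y)=2(46-2)=88$.
\end{proposition}

\begin{proof}
Blowing up rational curves does not change $h^{2,1}$, so we work on $\tY$.
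Write $K=\OO(E_1+E_2)$ for its canonical bundle and $\mathcal T=T_{\tY}(-\log S)$.

The logarithmic tangent bundle of $(\PP^1,\{0,1,\infty\})$ is $\OO(-1)$.
That of $\tP$ is the pullback of that of $\cP$, since both have the local frames $s_j\partial/\partial s_j$.
By transversality, the differential of $z$ therefore gives the first of the following exact sequences.
The second is the standard sequence $0\to\mathcal T\to T_{\tY}\to\bigoplus N_{S_v}\to0$.
Both have been tensored with $K$.
\begin{gather}
0\longrightarrow\mathcal T\otimes K\longrightarrow\bigoplus_{j=1}^5K(-\Theta_j)\longrightarrow K^{\oplus2}\longrightarrow0,\label{eq:seq1}\\
0\longrightarrow\mathcal T\otimes K\longrightarrow\Omega^2_{\tY}\longrightarrow\bigoplus_vK_{S_v}\longrightarrow0.\label{eq:seq2}
\end{gather}

We claim that $H^0$ and $H^1$ of $K(-\Theta_j)$ vanish.
First, $\Theta_j$ is connected.
For $j=3,4$ this holds because a ruling of $E_1$ is a section of $t_j$.
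For $j=1,2,5$ it holds because $\KK$ is purely transcendental over $\CC(t_j)$ and algebraically closed in $\CC(\tY)$.
Since $H^1(\OO_{\tY})=0$, it follows that $H^0$ and $H^1$ of $\OO(-\Theta_j)$ vanish.
Next, $K|_{E_i}=\OO(-1,-1)$, so $K(-\Theta_j)|_{E_i}$ is one of the acyclic bundles $\OO(-1,-1)$, $\OO(-2,-1)$, $\OO(-1,-2)$.
Thus $K(-\Theta_j)$ has the same cohomology as $\OO(-\Theta_j)$, which proves the claim.

The $S_v$ are rational, so $H^0$ and $H^1$ of $K_{S_v}$ also vanish.
Now \eqref{eq:seq2} and \eqref{eq:seq1} give
\[
H^1(\Omega^2_{\tY})\simeq H^1(\mathcal T\otimes K)\simeq H^0(K)^{\oplus2}=\CC^2 .\qedhere
\]
\end{proof}

\section{The Picard--Fuchs system and its two boundary points}\label{sec:periods}

\subsection{The fundamental period and the Frobenius series}

For $256|z_1|+|z_2|<1$, the \emph{fundamental period} $\Phi$ is the mean value of $1/G$ on $|a|=|b|=|c|=|d|=1$.
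Taking constant terms in the geometric series gives
\[
\Phi=\sum_{n,m\ge0}\binom{n+m}m\binom{2n}m^2\binom{2n}n^2z_1^nz_2^m .
\]
This is a period of $(2\pi i)^{-3}\Omega$.
Indeed, for $|b|=|c|=|d|=1$, Rouch\'e's theorem shows that the cubic $a^2G$ has exactly one root with $|a|>1$.
This root sweeps out a 3-cycle in $\{G=0\}$, and we apply the residue theorem in $a$ outside the unit circle.

Put $p(s,t)=4s^2-8st+9t^2$ and $q(e,t)=e^2+2et+3t^2$.
The calculations below rest on the two identities
\begin{align}
(s+t)\,p(s,t)&=s(2s-t)^2+9t^3,\label{eq:I}\\
e^4&=(e-t)^2q(e,t)+t^3(4e-3t).\label{eq:II}
\end{align}
With $\theta_i=z_i\partial/\partial z_i$, the operators of \cite{Kan} can be written as
\begin{align}
\cL_2={}&p(\theta_1,\theta_2)-9z_2(2\theta_1-\theta_2)^2-16z_1\,q(2\theta_1+1,\theta_2)\notag\\
&-16z_1z_2(\theta_1+\theta_2+1)(8\theta_1-3\theta_2+1),\label{eq:L2}\\
\cL_3={}&\theta_2^3-z_2(\theta_1+\theta_2+1)(2\theta_1-\theta_2)^2.\label{eq:L3}
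\end{align}

From now on we write $F=F_-$.
For $k\in\ZZ$ let $(s)_k=\Gamma(s+k)/\Gamma(s)$, and for $n,m\ge0$ put
\[
r_{n,m}(x,y)=\frac{(1+2x)_{2n}^4\,(1+x+y)_{n+m}}{(1+x)_n^5\,(1+y)_m^3\,(1+2x-y)_{2n-m}^2}.
\]
This rational function is regular at the origin, and it is divisible there by $(2x-y)^2$ when $m>2n$.
We may therefore evaluate it at the nilpotent classes $H,F\in\cR_-$.
Define the formal series
\[
\widehat\cI=\sum_{n,m\ge0}r_{n,m}(H,F)\,z_1^nz_2^m,\qquad \cI=e^{H\log z_1+F\log z_2}\,\widehat\cI .
\]
The component of $\cI$ of degree zero is $\Phi$.

\begin{proposition}\label{prop:PF}
We have $\cL_2\cI=\cL_3\cI=0$. In particular $\cL_2\Phi=\cL_3\Phi=0$.
\end{proposition}

\begin{proof}
We compare coefficients of $z_1^nz_2^m$.
For $(n,m)=(0,0)$ the equations are the relations $p(H,F)=F^3=0$.
Otherwise put $s=n+x$, $t=m+y$, $u=2s-t$ and $e=2s-1$.
Then $s+t$ and $e$ do not vanish at the origin.
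The formula for $r_{n,m}$, read for all integer indices, gives
\[
\frac{r_{n,m-1}}{r_{n,m}}=\frac{t^3}{(s+t)(u+1)^2},\quad
\frac{r_{n-1,m}}{r_{n,m}}=\frac{su^2(e-t)^2}{16e^4(s+t)},\quad
\frac{r_{n-1,m-1}}{r_{n,m}}=\frac{su^2t^3}{16e^4(s+t)(s+t-1)}.
\]
The first ratio is the recurrence for $\cL_3$.
The four terms of $\cL_2$ contribute
\[
\frac{r_{n,m}}{s+t}\left\{(s+t)p(s,t)-9t^3-su^2\,\frac{(e-t)^2q(e,t)}{e^4}-su^2\,\frac{t^3(4e-3t)}{e^4}\right\},
\]
which is zero by \eqref{eq:I} and \eqref{eq:II}.

Terms with a negative index do not occur in $\cI$, so we must check that those just included vanish in $\cR_-$.
If $m=0$ they are multiples of $y^3$.
If $n=0$ they are multiples of $x\,r_{0,m}$, hence of $x(2x-y)^2$.
Both $F^3$ and $H(2H-F)^2$ are zero, the latter by \eqref{eq:I}.
\end{proof}

\subsection{Rank and indicial algebras}

The \emph{Picard--Fuchs system} is the quotient $\cM$ of $\CC(z_1,z_2)\langle\theta_1,\theta_2\rangle$ by the left ideal generated by $\cL_2$ and $\cL_3$.
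Its generic rank is its dimension over $\CC(z_1,z_2)$.
The \emph{minus chart} has coordinates $(z_1,z_2)$.
The \emph{plus chart} has coordinates $(w_1,w_2)$, where
\[
z_1=w_1w_2^2,\qquad z_2=w_2^{-1},\qquad\theta_{w_1}=\theta_1,\qquad\theta_{w_2}=2\theta_1-\theta_2 .
\]
Let $(\OO_\pm,\mathfrak m)$ be the local ring at the origin of a chart, and let $\cM_\pm\subset\cM$ be the image of $\OO_\pm\langle\theta_1,\theta_2\rangle$.
The \emph{indicial polynomial} of an operator regular at the origin is obtained by evaluating its coefficients there.
The \emph{indicial algebra} is $\cM_\pm/\mathfrak m\cM_\pm$.
It is the quotient of $\CC[\theta_1,\theta_2]$ by the indicial polynomials of all such operators in the left ideal.

\begin{proposition}\label{prop:charts}
The system has generic rank 6 and is spanned by monomials in $\theta_1,\theta_2$ of degree at most 3.
The origins of the two charts are maximally unipotent boundary points with indicial algebras $\cR_\pm\otimes\CC$.
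\end{proposition}

\begin{proof}
\emph{Two operators in each chart.}
At $z=0$ the indicial polynomials of $\cL_2$ and $\cL_3$ are the relations of $\cR_-$.
At $w=0$ we use, as in \cite{Kan},
\[
\mathcal D_2=w_2\cL_2,\qquad \mathcal D_3=\theta_1\cL_2+9z_2\bigl\{(\theta_1+\theta_2)\cL_2-9\cL_3\bigr\}.
\]
The first is regular at $w=0$, with indicial polynomial $-9\theta_{w_2}^2$.
Modulo terms containing $z_1$, the expression in braces is $\theta_1(2\theta_1-\theta_2)^2$ by \eqref{eq:I}, and so $\mathcal D_3$ is $\theta_1p(\theta_1,\theta_2)$.
The omitted terms are multiples of $z_1=w_1w_2^2$, $z_1z_2=w_1w_2$ and $z_1z_2^2=w_1$.
Hence $\mathcal D_3$ is regular at $w=0$, with indicial polynomial
\[
\theta_1p(\theta_1,\theta_2)=4\theta_{w_1}^2(6\theta_{w_1}-7\theta_{w_2})+9\theta_{w_1}\theta_{w_2}^2 .
\]
So in each chart we have operators of orders 2 and 3 whose indicial polynomials are forms of degrees 2 and 3 generating the relations of $\cR_\pm$.

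\emph{The rank.}
Filter $\cM_\pm$ by order.
The associated graded module is a quotient of $\OO_\pm[\xi_1,\xi_2]$ modulo the two principal symbols.
Modulo $\mathfrak m$ this ring is $\cR_\pm\otimes\CC$, with Hilbert function $(1,2,2,1)$.
Nakayama's lemma, applied in each degree, shows that six monomials of degree at most 3 generate $\cM_\pm$.
Conversely, for a monomial $\phi$ we have
\begin{equation}\label{eq:leading}
\phi(\theta_1,\theta_2)\cI=e^{H\log z_1+F\log z_2}\bigl(\phi(H,F)+O(z)\bigr).
\end{equation}
By Proposition~\ref{prop:PF}, six monomials forming a basis of $\cR_-$ are therefore independent in $\cM$.
Thus the rank is 6.

\emph{The boundary points.}
The module $\cM_\pm$ has rank 6 and six generators, so it is free.
The indicial algebra is then a 6-dimensional quotient of $\cR_\pm\otimes\CC$, hence equal to it.
Moreover $\cM_\pm$ is a logarithmic connection whose residues at the origin are the multiplications by $H$ and $F_\pm$.
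These are nilpotent.
So the local monodromies of solutions are unipotent, and their logarithms are simultaneously conjugate to $2\pi i$ times the transposed residues \cite[II.5]{Del}.
A positive combination of $H$ and $F_\pm$ is ample.
By hard Lefschetz, the corresponding logarithm has Jordan blocks of sizes 4 and 2.
Thus both points are maximally unipotent.
\end{proof}

\section{Yukawa functions and vertical curves}\label{sec:quantum}

\subsection{The horizontal form as a residue}

Write $\int$ for integration over $X_-$.
Let $\alpha\mapsto\alpha^\vee$ be the involution of $\cR_-$ that changes the signs of $H$ and $F$.
For $D,D'\in\cM$ define
\[
\langle D,D'\rangle=\int(D\cI)^\vee\,(D'\cI).
\]
The exponential factors cancel, so the values lie in the fraction field of $\CC[[z_1,z_2]]$.
The form is horizontal by the Leibniz rule.
It is alternating because $\vee$ acts by $-1$ in degree 3, and it is nondegenerate by \eqref{eq:leading} and Poincar\'e duality.
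Its \emph{Yukawa functions} are $C_{ijk}=\langle1,\theta_i\theta_j\theta_k\rangle$.
It remains to compute them and to prove that the form is rational.

The principal symbols of $\cL_2$ and $\cL_3$, evaluated at $(1,\tau)$, are
\[
\sigma_2=A+B\tau+(1-z_2)C\tau^2,\qquad
\sigma_3=\tau^3-z_2(1+\tau)(2-\tau)^2=(1-z_2)\tau^3+3z_2\tau^2-4z_2,
\]
where
\[
A=4-36z_2-64z_1(1+2z_2),\qquad B=-8+36z_2-16z_1(4+5z_2),\qquad C=9-48z_1 .
\]

\begin{lemma}\label{lem:residue}
Let $\phi(x,y)$ be a monomial.
If $\deg\phi\le2$, then $\langle1,\phi(\theta_1,\theta_2)\rangle=0$.
If $\deg\phi=3$, the series $\langle1,\phi(\theta_1,\theta_2)\rangle$ converges, and for small $z\in T$ it equals
\[
16\sum_{\sigma_3(\tau)=0}\frac{\phi(1,\tau)}{\sigma_2(\tau)\,\sigma_3'(\tau)} .
\]
\end{lemma}

\begin{proof}
\emph{A sum of residues.}
By \eqref{eq:II}, $4x^2+4xy+3y^2\equiv(2x)^4/(2x-y)^2$ modulo $y^3$.
So for a rational function $\psi$ regular at the origin, \eqref{eq:classes} gives
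\[
\int\psi(H,F)=\Res_{x=0}\Res_{y=0}\kappa\psi,\qquad\kappa=\frac{(2x)^4(x+y)}{x^5y^3(2x-y)^2}.
\]
Fix $N,M\ge0$.
Put $[s]_k=(s-k)_{k+1}$, which is $s(s-1)\cdots(s-k)$ for $k\ge0$ and the reciprocal of a polynomial for $k<0$.
Define
\[
R(x,y)=\frac{[2x]_{2N}^4\,[x+y]_{N+M}}{[x]_N^5\,[y]_M^3\,[2x-y]_{2N-M}^2}.
\]
Apply the identity $s\,(1+s)_k(1-s)_l=(-1)^l[s+k]_{k+l}$ to each factor.
The signs cancel, and we get
\[
\kappa(x,y)\,r_{n,m}(x,y)\,r_{N-n,M-m}(-x,-y)=R(x+n,y+m).
\]
Hence the coefficient of $z_1^Nz_2^M$ in $\langle1,\phi(\theta_1,\theta_2)\rangle$ is
\[
\sum_{n=0}^N\Res_{x=n}g(x),\qquad\text{where}\quad g(x)=\sum_{m=0}^M\Res_{y=m}\phi R .
\]

\emph{There are no other poles.}
The residue at $y=m$ involves at most two derivatives of $[2x-y]_{2N-M}^{-2}$.
This produces poles of order at most 4, and only where $2x\in\{0,1,\dots,2N\}$.
The factor $[2x]_{2N}^4$ cancels them.
So $[x]_N^5\,g(x)$ is a polynomial, and we are summing all finite residues of $g$.
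For large $\rho$ and $|x|=\rho$, the only poles of $R$ in $|y|\le\rho$ are $y=0,\dots,M$.
The coefficient is therefore
\[
\frac1{(2\pi i)^2}\oint_{|x|=\rho}\oint_{|y|=\rho}\phi R\,\dd y\,\dd x .
\]

\emph{The limit $\rho\to\infty$.}
On this torus $|2x-y|\ge\rho$, and
\[
R=\kappa\cdot\left(\frac{256x^3(x+y)}{(2x-y)^4}\right)^{N}\left(\frac{(x+y)(2x-y)^2}{y^3}\right)^{M}+O(\rho^{-6}).
\]
The leading term is homogeneous of degree $-5$.
So the integral vanishes if $\deg\phi\le2$, and only the leading term contributes if $\deg\phi=3$.
In the latter case put $y=\tau x$ and sum the geometric series over $N$ and $M$.
For small $z$ this gives
\[
\langle1,\phi(\theta_1,\theta_2)\rangle=\frac{16}{2\pi i}\oint_{|\tau|=1}\frac{\phi(1,\tau)\,\dd\tau}{\tilde\sigma_2\,\sigma_3},\qquad
\tilde\sigma_2=\frac{(2-\tau)^2}{1+\tau}-\frac{256z_1}{(2-\tau)^2}.
\]
For small $z\in T$, the function $1/\tilde\sigma_2$ is holomorphic on the closed unit disc, and $\sigma_3$ has three simple roots near $0$.
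At these roots $\tilde\sigma_2=\sigma_2$, because \eqref{eq:I} and \eqref{eq:II} give
\[
\sigma_2-\tilde\sigma_2=\left(\frac9{1+\tau}+\frac{16z_1(8-3\tau)}{(2-\tau)^2}\right)\sigma_3 .\qedhere
\]
\end{proof}

The explicit formulas of \cite{Kan} involve the polynomials
\begin{align*}
\sN_{111}&=7+z_1(448-1024z_2+540z_2^2)+256z_1^2(1-z_2)^2,\\
\sN_{112}&=1-z_1(8+202z_2-216z_2^2)-32z_1^2(z_2-1)(z_2-4),\\
\sN_{122}&=1+z_1(-32+272z_2+1188z_2^2)+64z_1^2(z_2+2)^2,\\
\sN_{222}&=1+z_1(136-460z_2-756z_2^2)+16z_1^2(z_2^2-20z_2-8),\\
\Delta&=1-24z_1(2+34z_2+9z_2^2)\\
&\quad+48z_1^2(16-320z_2+808z_2^2-756z_2^3+243z_2^4)-4096z_1^3(1-z_2)^3 .
\end{align*}

\begin{proposition}\label{prop:yukawa}
The form $\langle\ ,\ \rangle$ takes values in $\CC(z_1,z_2)$, and
\begin{equation}\label{eq:Yukawas}
C_{111}=\frac{\sN_{111}}\Delta,\qquad C_{112}=\frac{8\sN_{112}}\Delta,\qquad
C_{122}=\frac{4\sN_{122}}\Delta,\qquad C_{222}=\frac{16z_2\sN_{222}}{(1-z_2)\Delta}.
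\end{equation}
\end{proposition}

\begin{proof}
For $j\ge0$ put $\gamma_j=16\sum_{\sigma_3(\tau)=0}\tau^j/(\sigma_2\sigma_3')$.
By Lemma~\ref{lem:residue}, $\gamma_0,\dots,\gamma_3$ are the four Yukawa functions.
The equation $\sigma_3=0$ gives
\begin{equation}\label{eq:rec}
(1-z_2)\gamma_{j+3}=z_2(4\gamma_j-3\gamma_{j+2}).
\end{equation}
Also $A\gamma_j+B\gamma_{j+1}+(1-z_2)C\gamma_{j+2}=16\sum\tau^j/\sigma_3'$.
By Lagrange interpolation this is $0$, $0$ and $16/(1-z_2)$ for $j=0,1,2$.
Put $B'=B-3z_2C$.
Using \eqref{eq:rec}, we can write these three equations as
\begin{gather*}
A\gamma_0+B\gamma_1+(1-z_2)C\gamma_2=0,\qquad
4z_2C\gamma_0+A\gamma_1+B'\gamma_2=0,\\
4z_2C\gamma_1+A\gamma_2+B'\gamma_3=\frac{16}{1-z_2}.
\end{gather*}
By the first two, $(\gamma_0,\gamma_1,\gamma_2)$ is proportional to the vector of $2\times2$ minors
\[
BB'-(1-z_2)AC=4\sN_{111},\quad 4z_2(1-z_2)C^2-AB'=32\sN_{112},\quad A^2-4z_2BC=16\sN_{122}.
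\]
Since $\sN_{111}-3\sN_{122}=4\sN_{222}$, relation \eqref{eq:rec} now gives \eqref{eq:Yukawas} up to a common factor.
The third equation shows that the factor is 1, because
\[
(1-z_2)(8z_2C\,\sN_{112}+A\,\sN_{122})+4z_2B'\,\sN_{222}=4\Delta .
\]

Monomials of degree at most 3 span $\cM$, so $\langle1,D'\rangle$ is rational for every $D'$.
Rationality of all values follows by induction from $\langle\theta_iD,D'\rangle=\theta_i\langle D,D'\rangle-\langle D,\theta_iD'\rangle$.
\end{proof}

\subsection{The mirror map and the prepotential}

Decompose by cohomological degree:
\[
\log\widehat\cI=\log\Phi+(m_HH+m_FF)+\Lambda_2+\Lambda_3 .
\]
The \emph{mirror map} is given by $t_H=\log z_1+m_H$ and $t_F=\log z_2+m_F$.
For $D\in\{H,F\}$ put $Q_D=e^{t_D}$ and $\partial_D=\partial/\partial t_D$.
The normalized series is
\[
J=\cI/\Phi=1+(t_HH+t_FF)+J_2+J_3,\qquad J_2=\tfrac12(t_HH+t_FF)^2+\Lambda_2 .
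\]
By Lemma~\ref{lem:residue}, $J$ pairs to zero with its derivatives of order at most 2.
Hence $\int(\partial_HJ)^\vee\partial_FJ=0$, which says that $\partial_F\int HJ_2=\partial_H\int FJ_2$.
So there is a formal \emph{prepotential} $\cF$ with $\partial_D\cF=\int DJ_2$.
Explicitly,
\begin{equation}\label{eq:prepotential}
\cF=\tfrac16(7t_H^3+24t_H^2t_F+12t_Ht_F^2)+\cF_{\mathrm{inst}},\qquad
\partial_D\cF_{\mathrm{inst}}=\int D\log\widehat\cI,
\end{equation}
where $\cF_{\mathrm{inst}}$ is a power series in $Q_H,Q_F$ without constant term.
The third derivatives of $\cF$ are the Yukawa functions, divided by $\Phi^2$ and transformed to the coordinates $t_H,t_F$.
Indeed,
\[
\int J^\vee\,\partial_D\partial_{D'}\partial_{D''}J=-\int(\partial_DJ)^\vee\,\partial_{D'}\partial_{D''}J=\partial_D\partial_{D'}\partial_{D''}\cF .
\]
The \emph{genus-zero predictions} $n_{i,j}$ are defined by $\cF_{\mathrm{inst}}=\sum_{(i,j)\ne(0,0)}n_{i,j}\Li_3(Q_H^iQ_F^j)$.
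The vertical ones are those with $j=0$.

\begin{proposition}\label{prop:predictions}
We have $n_{1,0}=176$ and $n_{2,0}=100$.
\end{proposition}

\begin{proof}
Set $z_2=0$, that is, $Q_F=0$.
Write $r_n=r_{n,0}(H,F)=\binom{2n}n^2\exp(\alpha_n+\delta_n+\cdots)$, with $\alpha_n$ of degree 1 and $\delta_n$ of degree 2.
Taking logarithms of the linear factors gives
\[
\alpha_n=(4H+2F)\sum_{k\le2n}\frac1k+(F-4H)\sum_{k\le n}\frac1k,\qquad
\int H\delta_n=-56\sum_{k\le2n}\frac1{k^2}+4\sum_{k\le n}\frac1{k^2}.
\]
Thus $\alpha_1=2H+4F$ and $\alpha_2=(7H+17F)/3$, and we find
\begin{gather*}
\int Hr_1=4(110-66)=176,\qquad\int Hr_1^2=16(440-132)=4928,\\
\int Hr_2=36\Bigl(\frac{3403}{18}-\frac{1345}{18}\Bigr)=4116 .
\end{gather*}
Now $\log\widehat\cI=r_1z_1+(r_2-\frac12r_1^2)z_1^2+\cdots$, so $Q_H=z_1+8z_1^2+\cdots$.
By \eqref{eq:prepotential},
\[
\partial_H\cF_{\mathrm{inst}}=176z_1+1652z_1^2+\cdots=176Q_H+244Q_H^2+\cdots .
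\]
Hence $n_{1,0}=176$ and $2n_{2,0}+\frac14n_{1,0}=244$.
\end{proof}

\subsection{Counting lines and conics}

A curve on $X_-$ is \emph{vertical} if it lies in a fiber of $X_-\to\PP^2$.
The following count uses only the definition of $X_-$.

\begin{proposition}\label{prop:counts}
A general $X_-$ contains exactly $176$ vertical lines and $100$ vertical conics.
All of them are smooth $(-1,-1)$-curves.
\end{proposition}

\begin{proof}
\emph{Lines.}
Let $\mathcal S$ be the tautological bundle on $\Gr(2,5)$.
The vertical lines are the zeros of the section induced by $(P,\ell)$ of the rank-8 bundle
\[
(\cQ\boxtimes\Sym^2\mathcal S^*)\oplus(\OO(1)\boxtimes\mathcal S^*)\quad\text{on }\PP^2\times\Gr(2,5).
\]
Such sections generate the bundle, so the zero scheme is finite and reduced.
Put $c_i=c_i(\mathcal S^*)$.
The Chern classes of $\Sym^2\mathcal S^*$ are $e_1=3c_1$, $e_2=2c_1^2+4c_2$ and $e_3=4c_1c_2$.
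The top Chern class of our bundle is
\[
\bigl(e_3^2+2e_2e_3F+(3e_2^2-2e_1e_3)F^2\bigr)(c_2+c_1F+F^2)=F^2(28c_1^4c_2+72c_1^2c_2^2+48c_2^3).
\]
On $\Gr(2,5)$ we have $c_1^4c_2=2$ and $c_1^2c_2^2=c_2^3=1$.
So there are $56+72+48=176$ lines.

\emph{Conics.}
Let $\cK$ be the rank-4 kernel of the surjection $\OO^{\oplus5}\to\OO(1)$ on $\PP^2$ given by $\ell\cdot y$.
The fiber of $X_-$ over $y$ is the base locus of the pencil of quadrics on $\PP(\cK_y)$ parametrized by $\cQ_y^*$.
All conics $\Gamma$ in the spaces $\PP(\cK_y)$, singular ones included, form a smooth irreducible variety of dimension $2+8=10$.
Those on $X_-$ are the zeros of a section of the rank-10 bundle with fiber $\cQ_y\otimes H^0(\OO_\Gamma(2))$.
As $P$ varies, these sections generate the bundle.
So the zero scheme is finite and reduced, and it avoids the singular conics.
In particular no fiber contains a plane.

It follows that vertical conics correspond bijectively to pairs consisting of a member of one of the pencils and a plane on which it vanishes.
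The members of the pencils are parametrized by the threefold $\PP(\cQ^*)\subset\PP^2\times\PP^3$, a complete intersection of two divisors of bidegree $(1,1)$.
If $\eta$ is the hyperplane class of $\PP^3$, then $F^2\eta=1$, $F\eta^2=2$ and $\eta^3=1$ on this threefold.
It carries a quadratic form on $\cK$ with values in $\OO(\eta)$, and as $P$ varies these forms generate $\Sym^2\cK^*\otimes\OO(\eta)$.
So the form has rank 2 on a finite reduced set, and it never has smaller rank.

By the Harris--Tu formula \cite{HTu}, a corank-2 locus of the expected codimension 3 has class $4(c_1c_2-c_3)$, where now $c_i=c_i(\cK^*\otimes\OO(\eta/2))$.
From $c(\cK^*)=1+F+F^2$ we get
\[
c_1=F+2\eta,\qquad c_2=F^2+\tfrac32F\eta+\tfrac32\eta^2,\qquad c_3=F^2\eta+\tfrac34F\eta^2+\tfrac12\eta^3 .
\]
The class is $10F^2\eta+15F\eta^2+10\eta^3$, of degree 50.
A quadric surface of rank 2 contains two planes, and one of higher rank contains none.
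So there are $100$ conics.

\emph{Normal bundles.}
Deformations of these curves stay vertical, since $F$ has degree zero on them.
They are therefore reduced isolated points of the Hilbert scheme of $X_-$.
Their normal bundles have degree $-2$ and no sections, so they are $\OO(-1)^{\oplus2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

If every ray of $\Sigma_0$ had a generator of height one, the toroidal fiber $\tY$ would already be crepant, as in the Gorenstein constructions of \cite{Bat,BB}.
The present example departs from that situation only at $\beta_1$ and $\beta_2$, and two blowdowns correct it.

Our threefold $Y$ is birational to the one in \cite{Kan}; we do not claim that they are isomorphic.
The longer construction there also gives a flat elliptic fibration, its singular fibers, and explicit genericity conditions.
These are not part of the main theorem, and we have not rederived them.

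\begin{thebibliography}{99}

\bibitem{AAGGL} L.~B. Anderson, F.~Apruzzi, X.~Gao, J.~Gray and S.-J. Lee, \emph{A new construction of Calabi--Yau manifolds: generalized CICYs}, Nuclear Phys. B \textbf{906} (2016), 441--496.

\bibitem{ACG} M.~Artebani, P.~Comparin and R.~Guilbot, \emph{Calabi--Yau complete intersections associated to good pairs of generalized nef partitions}, arXiv:2602.14851.

\bibitem{Bat} V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{BB} V.~V. Batyrev and L.~A. Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39--65.

\bibitem{BM} V.~V. Batyrev and E.~N. Materov, \emph{Mixed toric residues and Calabi--Yau complete intersections}, arXiv:math/0206057.

\bibitem{BH} L.~Borisov and Z.~Han, \emph{On hypergeometric duality conjecture}, arXiv:2301.01374.

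\bibitem{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{GG} A.~Garbagnati and B.~van Geemen, \emph{A remark on generalized complete intersections}, arXiv:1708.00517.

\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{HTu} J.~Harris and L.~W. Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem{HV} K.~Hori and C.~Vafa, \emph{Mirror symmetry}, arXiv:hep-th/0002222.

\bibitem{HKTY} S.~Hosono, A.~Klemm, S.~Theisen and S.-T. Yau, \emph{Mirror symmetry, mirror map and applications to complete intersection Calabi--Yau spaces}, Nuclear Phys. B \textbf{433} (1995), 501--552.

\bibitem{Kan} A.~Kanazawa, \emph{Mirror symmetry for gCICY threefolds (I): a $[3,-1]$ block and a non-Gorenstein toric phase}, arXiv:2610.03719.

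\bibitem{KanII} A.~Kanazawa, \emph{Mirror symmetry for gCICY threefolds (II): $[3,-1]$ blocks, VGIT, and toric phases}, arXiv:2610.03688.

\bibitem{Karu} K.~Karu, \emph{Toric residue mirror conjecture for Calabi--Yau complete intersections}, arXiv:math/0311338.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem{Mav} A.~R. Mavlyutov, \emph{Mirror symmetry for Calabi--Yau complete intersections in Fano toric varieties}, arXiv:1103.2093.

\bibitem{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem{MP} D.~R. Morrison and M.~R. Plesser, \emph{Summing the instantons: quantum cohomology and mirror symmetry in toric varieties}, Nuclear Phys. B \textbf{440} (1995), 279--354.

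\bibitem{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem{Sti} J.~Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, arXiv:alg-geom/9711002.

\bibitem{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
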